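\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RSS}{R^{\mathrm{SS}}}
\newcommand{\RMU}{R^{\mathrm{MU}}}
\newcommand{\RWU}{R^{\mathrm{WU}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\textbf{How Many Questions Reveal Complexity?}\\
\textbf{Optimal Tests of Stochastic Transitivity with Heterogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Violations of strong stochastic transitivity are the standard evidence that some comparisons are harder than others, but in pooled data they can also come from heterogeneous tastes. This paper determines how much data separates the two explanations. Suppose $N$ subjects with arbitrary tastes each answer $K$ binary questions. Over all experimental designs, the smallest detectable average violation is $1/K+1/\sqrt{K\log 2N}$, up to powers of $\log K$, for every number of alternatives. In particular, about $\eps^{-2}$ adaptive questions detect a violation of size $\eps$ in one individual, which is the cost of estimating a single choice probability. With many alternatives, a questionnaire fixed in advance needs about $\eps^{-5/2}$ questions, and this is also sharp. All tests are valid in finite samples, uniformly over tastes. Weak stochastic transitivity can likewise be tested with polynomially many questions in $1/\eps$. Moderate stochastic transitivity, which lies between the two, cannot.
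\end{abstract}

\section{Introduction}
A person who wavers between two options may value them almost equally, or may find them hard to compare. Logit, probit, and the other models that satisfy \textit{Simple Scalability} allow only the first reason. Their common testable implication is strong stochastic transitivity, and its failure is commonly read as evidence of \textit{comparison difficulty}.

Si (2026) shows that this reading is unsafe when choices are pooled across subjects. Averages of simply scalable rules fill a large polytope, which absorbs nearly all the violations found in two experiments. With at most five alternatives, it contains every average of Moderate Utility rules, the leading model of comparison difficulty. Separating the two explanations then requires linking answers given by the same person. Si lists uniformly valid testing at the individual level as an open problem.

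The obstacle is power. With $n$ alternatives, a subject has $\binom n2$ unknown choice probabilities, and the null hypothesis is a union of $n!$ polytopes, one for each preference ordering. Estimating all the probabilities to accuracy $\eps$ takes of order $n^2/\eps^2$ questions. How many are really needed? Can a researcher compensate for short sessions by recruiting more subjects?

The main contribution of this paper is an answer to both questions that is sharp up to logarithms (Theorem~\ref{thm:main}). We measure a violation by the average change in choice probabilities needed to restore Simple Scalability. There are $N$ subjects, each answering at most $K$ questions, and no restriction on how they differ. Three conclusions follow.

First, \textit{the number of alternatives does not matter}. An adaptive experiment detects a violation of size $\eps$ in a single subject with about $\eps^{-2}$ questions. It never learns the subject's ranking and need not ask about most pairs.

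Second, \textit{more subjects are a poor substitute for more questions}. The detection threshold is $1/K+1/\sqrt{K\log 2N}$. Below it, a population with comparison difficulty is statistically indistinguishable from one that only has heterogeneous tastes. Even with infinitely many subjects the threshold stays at $1/K$.

Third, \textit{fixing the questions in advance has a polynomial cost}. A single subject must then answer about $\min\{\eps^{-5/2},\sqrt n\,\eps^{-2}\}$ questions. This extra cost, unlike the first, can be spread across subjects.

The tests rest on a quantitative version of the Tversky--Russo characterization of Simple Scalability (Theorem~\ref{thm:stab}). We also treat the two models that allow comparison difficulty (Theorem~\ref{thm:other}). Table~\ref{tab} summarizes the results for one subject.

\begin{table}[h]
\centering
\begin{tabular}{|lll|}
\hline
Null hypothesis & Design & Number of questions\\
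\hline
Simple Scalability & adaptive & $\eps^{-2}$, necessary and sufficient\\
Simple Scalability & fixed & $\eps^{-5/2}$, necessary and sufficient\\
Moderate Utility & any & more than any power of $1/\eps$\\
Weak Utility & fixed & $\eps^{-3}$ is sufficient\\
\hline
\end{tabular}
\caption{Detecting a violation of size $\eps$ with many alternatives, up to powers of $\log(1/\eps)$.}\label{tab}
\end{table}

\paragraph{Related Literature.}
Tests of transitivity on a fixed set of alternatives go back to Iverson and Falmagne (1985); see also Davis-Stober (2009) and Regenwetter et al.\ (2011). Haddenhorst et al.\ (2021) study sequential tests when all choice probabilities are bounded away from $1/2$. Toyoda (2026) gives a uniformly valid test of the reverse null, that weak transitivity fails, using repeated observations of every pair. Makur and Singh (2024, 2025) and Singh and Davidov (2026) test Bradley--Terry and related linear models. Closest in spirit, Georgakopoulos and Tyros (2016) test the Bradley--Terry model with a number of queries independent of $n$, when each query returns an exact probability. Their null is defined by equations on triples. Ours is a full-dimensional nonconvex set, and each question returns one noisy choice. Shah et al.\ (2017) study estimation under this null.

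The rate $1/K+1/\sqrt{K\log N}$ is known from a different problem, estimating the distribution of biases of $N$ coins each tossed $K$ times (Tian et al., 2017; Vinayak et al., 2019). Kania et al.\ (2025) study testing in that model. We use the moment-matching and polynomial methods of this literature, which are also those of Cai and Low (2011). What is new is that the one-coin rate is attainable for a nonparametric hypothesis about $\binom n2$ probabilities with an unknown ordering.

Several tools come from property testing. Theorem~\ref{thm:stab} combines the inversion counting of Erg\"un et al.\ (2000), the sorting argument of Dodis et al.\ (1999), and the level-set reduction of Berman et al.\ (2014), all developed for a known ordering. Berman et al.\ also allocate queries across scales, as we do. Bollob\'as et al.\ (2012) prove a related stability result for graphs in the cut metric. Our screening step is successive elimination (Even-Dar et al., 2006). Theorem~\ref{thm:other} adapts the acyclicity test of Bender and Ron (2002) and the construction of Ruzsa and Szemer\'edi (1978), which Alon and Shapira (2004) and Alon and Fox (2015) use for lower bounds in graph testing.

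Section~\ref{sec:model} introduces the models and the stability theorem. Section~\ref{sec:test} states the main result and describes the tests. Section~\ref{sec:other} turns to Moderate and Weak Utility, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Random Choice and Distance to Simple Scalability}\label{sec:model}

\subsection{Three Nested Models}
Let $Z$ be a set of $n\ge3$ alternatives. A \textit{choice rule} is a map $\rho:Z^2\to[0,1]$ with $\rho(x,y)+\rho(y,x)=1$. We call $\rho(x,\cdot)$ the \textit{row} of $x$. The symbols $\E_x$ and $\Pr_x$ refer to a uniform draw from $Z$, and the \textit{mass} of a subset is its size divided by $n$.

\begin{definition}[\textbf{Rationalizable Sets}]\leavevmode
\begin{enumerate}[(i).]
\item $\rho\in\RSS$ if for all $x,y$, either $\rho(x,\cdot)\ge\rho(y,\cdot)$ or $\rho(y,\cdot)\ge\rho(x,\cdot)$.
\item $\rho\in\RWU$ if there is a linear order $\succ$ with $\rho(x,y)\ge1/2$ whenever $x\succ y$.
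\item $\rho\in\RMU$ if some such order also has $\rho(x,z)\ge\min\{\rho(x,y),\rho(y,z)\}$ whenever $x\succ y\succ z$.
\end{enumerate}
\end{definition}

These are the closures of the sets of rules with Simple Scalability, Weak Utility, and Moderate Utility representations (Tversky and Russo, 1969; Luce and Suppes, 1965; He and Natenzon, 2024). They correspond to strong, weak, and moderate stochastic transitivity, and $\RSS\subset\RMU\subset\RWU$. Taking closures, as Si (2026) does, has no effect on testing because rejection probabilities are continuous in the rules.

\begin{definition}[\textbf{Size of a Violation}]
The distance of $\rho$ to Simple Scalability is
\[
\Delta(\rho)=\min_{\rho'\in\RSS}\E_{x,y}|\rho(x,y)-\rho'(x,y)|\in[0,\tfrac12].
\]
\end{definition}

\subsection{Characterization of the Distance}
A \textit{reversal} is a quadruple $(x,y,z,z')$ whose two \textit{gaps}
\[
\rho(x,z)-\rho(y,z)\qquad\text{and}\qquad\rho(y,z')-\rho(x,z')
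\]
are both positive: $x$ looks better than $y$ against $z$ and worse against $z'$. A rule is in $\RSS$ exactly when it has no reversal. To quantify this, define the \textit{score}, the \textit{excess}, and the \textit{crossing} by
\[
s_x=\E_z\rho(x,z),\qquad e(x,y)=\E_z\big(\rho(x,z)-\rho(y,z)\big)_+,\qquad D(x,y)=\min\{e(x,y),e(y,x)\}.
\]
Since $e(x,y)-e(y,x)=s_x-s_y$, we have, for all $x,y,v$,
\begin{equation}\label{eq:e}
e(x,y)=D(x,y)+(s_x-s_y)_+,\qquad e(x,y)\le e(x,v)+e(v,y).
\end{equation}

\begin{theorem}[\textbf{Stability of Simple Scalability}]\label{thm:stab}
Label $Z=\{1,\dots,n\}$ so that $s_1\le\dots\le s_n$. For every integer $1\le h\le n$,
\begin{equation}\label{eq:stab}
\Delta(\rho)\le\frac{4(h-1)}n+\frac8n\sum_{x<y}\frac{D(x,y)}{\max\{y-x,h\}}.
\end{equation}
Conversely, $\frac1n\sum_{x<y}D(x,y)/(y-x)\le2(1+\log n)\Delta(\rho)$, and every family $\mathcal M$ of disjoint pairs satisfies
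\begin{equation}\label{eq:match}
\frac1n\sum_{\{x,y\}\in\mathcal M}D(x,y)\le\Delta(\rho).
\end{equation}
\end{theorem}

With $h=1$, the theorem replaces a minimum over $n!$ orderings by an explicit sum, at the cost of a logarithm. Taking $h$ proportional to $n\Delta(\rho)$ removes the dependence on $n$. The weights also tell the experimenter where to look: much of the evidence may lie in pairs of alternatives with nearly equal scores.

\section{Optimal Testing with Heterogeneity}\label{sec:test}

\subsection{Data Generating Process}
Subjects $i=1,\dots,N$ have arbitrary rules $\rho_1,\dots,\rho_N$. A \textit{design} asks each subject at most $K$ questions, each a pair $(x,y)$. A design may be randomized and may repeat questions. It is \textit{adaptive} if questions may depend on any earlier answers, including those of other subjects. It is \textit{fixed} if all questions are chosen before any is answered. A question $(x,x)$ is answered by a fair coin.

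\begin{assumption}[\textbf{Independent Responses}]\label{ass}
Given the past, subject $i$ facing $(x,y)$ chooses $x$ with probability $\rho_i(x,y)$.
\end{assumption}

\begin{remark}
Tests on pooled data can allow arbitrary correlation across repetitions (Si, 2026). Here some restriction is unavoidable. A subject with $\rho\equiv1/2$ who always repeats her first answer looks exactly like a subject with a uniformly drawn deterministic rule. For large $n$, such a rule is typically far from $\RSS$.
\end{remark}

The testing problem is
\[
H_0:\ \rho_i\in\RSS\text{ for every }i,\qquad\text{against}\qquad H_1(\eps):\ \frac1N\sum_{i=1}^N\Delta(\rho_i)\ge\eps.
\]
The case $N=1$ is individual rationalizability. Fix $\alpha\in(0,1/4]$. A design and a test \textit{detect} $\eps$ if the rejection probability is at most $\alpha$ throughout $H_0$ and at least $1-\alpha$ throughout $H_1(\eps)$. Let $\eps_{\rm ad}$ and $\eps_{\rm fix}$ be the infima of the values that adaptive and fixed designs can detect. Throughout, $c$ and $C$ are positive constants that depend only on $\alpha$ and may change from line to line.

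\subsection{Detection Thresholds}

\begin{theorem}[\textbf{Optimal Detection of Comparison Difficulty}]\label{thm:main}
Let $L=1+\log K$,
\[
r=\frac1K+\frac1{\sqrt{K\log 2N}},\qquad
q=\min\left\{\Big(\frac1{NK^2}\Big)^{1/5},\ \Big(\frac n{NK^2}\Big)^{1/4}\right\}.
\]
Under Assumption~\ref{ass}, for all $n\ge3$ and $N,K\ge1$:
\begin{enumerate}[(i).]
\item $c\,r\le\eps_{\rm ad}\le CL^5\,r$.
\item $c\,(r+q/L)\le\eps_{\rm fix}\le CL^3(r+q)$.
\end{enumerate}
The lower bounds hold even if every subject is known to lie in $\RMU$.
\end{theorem}

The gaps between the bounds depend on neither $N$ nor $n$. The proof therefore also describes what unlimited samples identify. Call two distributions over rules \textit{$K$-equivalent} if, for every list of $K$ questions, a randomly drawn subject has the same joint distribution of answers under both. Being $1$-equivalent to a distribution on $\RSS$ is Collective Simple Scalability in the sense of Si (2026).

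\begin{corollary}[\textbf{Identification from $K$ Questions}]\label{cor}
Every distribution that is $K$-equivalent to a distribution on $\RSS$ has $\E\Delta\le CL^2/K$. For every $n\ge3$, some distribution on $\RMU$ with $\E\Delta\ge c/K$ is $K$-equivalent to a distribution on $\RSS$.
\end{corollary}

\begin{example}[Three options]\label{ex}
Consider the rules
\[
\big(\rho(x,y),\rho(y,z),\rho(x,z)\big)=(0.55+v,\ 0.75,\ 0.70+v),\qquad|v|\le0.1.
\]
All lie in $\RMU$, and they lie in $\RSS$ exactly when $|v|\ge0.05$. In one population, $v=\pm0.05$ with equal shares, so nobody violates Simple Scalability. In another, three quarters have $v=0$ and violate it, while the rest have $v=\pm0.1$ with equal shares. The first three moments of $v$ agree. The probability of any three answers is a cubic in $v$, so the populations are $3$-equivalent.
\end{example}

\subsection{Test Construction and Uniform Validity}\label{sec:cells}
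A \textit{cell} is a pair $(x,z)$ asked $T$ times of one subject, with $T$ chosen before the cell starts. Its \textit{interval} is the observed frequency plus or minus $\sqrt{\Lambda/(2T)}$, where $\Lambda=\log(4NK/\alpha)$. The \textit{reversal test} rejects if, for some subject, an interval for $(x,z)$ lies strictly above one for $(y,z)$, and an interval for $(y,z')$ lies strictly above one for $(x,z')$.

There are at most $NK$ cells. By Hoeffding's inequality, all intervals cover the truth with probability at least $1-\alpha/2$. The test therefore has size at most $\alpha/2$ under any design.

Say that a design \textit{resolves} a reversal if each of its two gaps $g$ is measured by two cells with more than $8\Lambda/g^2$ repetitions each. If all intervals cover, a resolved reversal leads to rejection. To detect $\eps$, it is thus enough to resolve some reversal with probability $1-\alpha/2$. The upper bounds use three designs.

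\textbf{The harmonic design.} Draw $x_1,x_2,\dots$ and $z_1,z_2,\dots$ at random, and ask $(x_i,z_j)$ a number of times proportional to $1/(ij)$. A few pairs are measured precisely, which catches small and common reversals. Many pairs are measured roughly, which catches large and rare ones. The term $q$ is the cost of waiting for two precisely measured alternatives to have close scores by chance.

\textbf{The screening design.} An adaptive experiment need not wait. It fixes an alternative $x$, draws many candidates $y$, and drops each one as soon as its score is seen to differ from $s_x$. Distant candidates are cheap to drop, so almost all the precision is spent on close pairs.

\textbf{The polynomial design.} When $N$ is very large, one can detect reversals too small to resolve in any one subject. Each subject receives one random quadruple. We estimate, without bias, a polynomial in its two gaps that is nearly zero unless both are positive.

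\begin{remark}[Population inference]
Suppose the subjects are sampled independently and $\eps$ bounds the population mean of $\Delta$ from below. By Chebyshev's inequality, the sample mean is at least $\eps/2$ with probability at least $1-2/(N\eps)$. The upper bounds therefore hold after adding $C/N$. This term is necessary, because a share $c/N$ of violators is usually absent from the sample.
\end{remark}

\section{Testing Moderate and Weak Utility}\label{sec:other}
After rejecting Simple Scalability, a researcher may ask whether comparison difficulty behaves like a distance, as Moderate Utility requires. Define detection for the other two models by replacing $\RSS$ with $\RWU$ or $\RMU$, both in $H_0$ and in $\Delta$.

\begin{theorem}[\textbf{Moderate and Weak Utility}]\label{thm:other}\leavevmode
\begin{enumerate}[(i).]
\item For the null $\RWU$, a fixed design detects $\eps$ whenever $K\ge C\eps^{-3}L^3\log(2NK)$, for every $n$.
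\item For the null $\RMU$, if $\eps$ is small enough and $n\ge n_0(\eps)$, then detecting $\eps$ requires
\[
NK\ge(1/\eps)^{c\log(1/\eps)}.
\]
This holds for adaptive designs, even if all subjects are known to share one rule in $\RWU$.
\end{enumerate}
\end{theorem}

The cost of testing is therefore not monotone in the strength of the model. A rule can be far from Moderate Utility while only a minute share of its triples violate moderate transitivity. With many alternatives, a low violation rate on triples is weak evidence that the model is approximately correct.

\section{Conclusion}\label{sec:concl}
Comparison difficulty can be separated from arbitrary heterogeneity, with finite-sample size control and a number of questions that does not grow with the choice set. The scarce resource is the number of answers per subject. Three questions remain open.

\textbf{Logarithms and constants.} The powers of $\log K$ and the constants have not been optimized. Laboratory use would call for sharper intervals and a numerical calibration of the designs.

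\textbf{Dependent responses.} Full persistence across repetitions makes the problem hopeless. The thresholds under limited persistence are unknown.

\textbf{The weaker models.} Theorem~\ref{thm:other} separates Weak from Moderate Utility but does not give the exact rate for either.

\section*{References}
{\small
Alon, N. and Fox, J. (2015). Easily testable graph properties. \textit{Combinatorics, Probability and Computing}, 24.

Alon, N. and Shapira, A. (2004). Testing subgraphs in directed graphs. \textit{J. Computer and System Sciences}, 69.

Behrend, F. (1946). On sets of integers which contain no three terms in arithmetical progression. \textit{PNAS}, 32.

Bender, M. and Ron, D. (2002). Testing properties of directed graphs: acyclicity and connectivity. \textit{Random Structures \& Algorithms}, 20.

Berman, P., Raskhodnikova, S., and Yaroslavtsev, G. (2014). $L_p$-testing. \textit{STOC}.

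Bollob\'as, B., Janson, S., and Riordan, O. (2012). Monotone graph limits and quasimonotone graphs. \textit{Internet Mathematics}, 8.

Cai, T. and Low, M. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \textit{Annals of Statistics}, 39.

Davis-Stober, C. (2009). Analysis of multinomial models under inequality constraints. \textit{J. Mathematical Psychology}, 53.

Dodis, Y., Goldreich, O., Lehman, E., Raskhodnikova, S., Ron, D., and Samorodnitsky, A. (1999). Improved testing algorithms for monotonicity. \textit{RANDOM}.

Erg\"un, F., Kannan, S., Kumar, R., Rubinfeld, R., and Viswanathan, M. (2000). Spot-checkers. \textit{J. Computer and System Sciences}, 60.

Even-Dar, E., Mannor, S., and Mansour, Y. (2006). Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \textit{JMLR}, 7.

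Georgakopoulos, A. and Tyros, K. (2016). The Bradley--Terry condition is $L_1$-testable. arXiv:1609.05194.

Haddenhorst, B., Bengs, V., and H\"ullermeier, E. (2021). On testing transitivity in online preference learning. \textit{Machine Learning}, 110.

He, J. and Natenzon, P. (2024). Moderate utility. \textit{American Economic Review: Insights}, 6.

Iverson, G. and Falmagne, J.-C. (1985). Statistical issues in measurement. \textit{Mathematical Social Sciences}, 10.

Kania, L., Wasserman, L., and Balakrishnan, S. (2025). Testing random effects for binomial data. arXiv:2504.13977.

Luce, R. D. and Suppes, P. (1965). Preference, utility, and subjective probability. \textit{Handbook of Mathematical Psychology}, vol.~3.

Makur, A. and Singh, J. (2024). Minimax hypothesis testing for the Bradley--Terry--Luce model. arXiv:2410.08360.

Makur, A. and Singh, J. (2025). Hypothesis testing for generalized Thurstone models. arXiv:2512.02912.

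Regenwetter, M., Dana, J., and Davis-Stober, C. (2011). Transitivity of preferences. \textit{Psychological Review}, 118.

Rivlin, T. (1990). \textit{Chebyshev Polynomials}, 2nd ed. Wiley.

Ruzsa, I. and Szemer\'edi, E. (1978). Triple systems with no six points carrying three triangles. \textit{Combinatorics (Keszthely, 1976)}.

Shah, N., Balakrishnan, S., Guntuboyina, A., and Wainwright, M. (2017). Stochastically transitive models for pairwise comparisons. \textit{IEEE Trans. Information Theory}, 63.

Si, S. (2026). Is complexity the problem? Testing random choice with heterogeneity. arXiv:2605.01850.

Singh, R. and Davidov, O. (2026). Testing for lack of fit in paired comparison data. arXiv:2604.00426.

Tian, K., Kong, W., and Valiant, G. (2017). Learning populations of parameters. \textit{NeurIPS}.

Toyoda, M. (2026). A likelihood-ratio test for verifying weak stochastic transitivity. arXiv:2609.06608.

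Tversky, A. and Russo, J. E. (1969). Substitutability and similarity in binary choices. \textit{J. Mathematical Psychology}, 6.

Vinayak, R. K., Kong, W., Valiant, G., and Kakade, S. (2019). Maximum likelihood estimation for learning populations of parameters. arXiv:1902.04553.
\par}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:stab}}
\textbf{Step 1: One column.} Let $f:\{1,\dots,n\}\to[0,1]$ have nondecreasing rearrangement $f^\uparrow$. We claim that
\begin{equation}\label{eq:1d}
\sum_x|f(x)-f^\uparrow(x)|\le2(h-1)+4\sum_{x<y}\frac{(f(x)-f(y))_+}{\max\{y-x,h\}}.
\end{equation}
Both sides are integrals over $t\in[0,1]$ of the same expressions for $\one\{f>t\}$, so assume that $f$ takes values in $\{0,1\}$. Call $x<y$ an inversion if $f(x)=1$ and $f(y)=0$, and give it weight $1/\max\{y-x,h\}$. Let $I$ be the total weight, and $I_x$ the weight of the inversions containing $x$.

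Suppose $f$ has $p$ zeros, and $k$ ones among its first $p$ positions. Then it has $k$ zeros after position $p$, and the left side of \eqref{eq:1d} is $2k$. Match these ones with these zeros. At most $h-1$ matched pairs $(x,y)$ have $y-x<h$. In any other matched pair, every position strictly between $x$ and $y$ forms an inversion with $x$ or with $y$. Counting $(x,y)$ itself gives $y-x$ inversions of weight at least $1/(y-x)$, so $I_x+I_y\ge1$. Hence $k-(h-1)\le\sum_xI_x=2I$, which is \eqref{eq:1d}.

\textbf{Step 2: The whole rule.} Write $\|\cdot\|$ for the mean absolute entry. Let $\mathcal C$ sort each column into nondecreasing order, and let $\mathcal R$ sort each row into nonincreasing order. For $x<y$ we have $e(x,y)=D(x,y)$. Averaging \eqref{eq:1d} over columns shows that $\|\rho-\mathcal C\rho\|$ is at most half the right side of \eqref{eq:stab}. Since $\rho(x,z)=1-\rho(z,x)$, we also have $\|\rho-\mathcal R\rho\|=\|\rho-\mathcal C\rho\|$.

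Sorting preserves coordinatewise order between vectors and does not increase their $\ell_1$ distance. So $A=\mathcal R\mathcal C\rho$ is nondecreasing in its first argument and nonincreasing in its second, and
\[
\|\rho-A\|\le\|\rho-\mathcal R\rho\|+\|\mathcal R\rho-\mathcal R\mathcal C\rho\|\le2\|\rho-\mathcal C\rho\|.
\]
The rule $\rho'(x,z)=\frac12\big(A(x,z)+1-A(z,x)\big)$ lies in $\RSS$ and has $\|\rho-\rho'\|\le\|\rho-A\|$. This proves \eqref{eq:stab}.

\textbf{Step 3: The converse.} Let $\rho'\in\RSS$ attain $\Delta(\rho)$, and put $u_x=\E_z|\rho(x,z)-\rho'(x,z)|$. Any two rows of $\rho'$ are comparable, so $D(x,y)\le u_x+u_y$. Both remaining claims follow by summing, since $\E_xu_x=\Delta(\rho)$. \qed

\subsection{Two Lemmas for the Upper Bounds}
The thresholds are at most $1/2$ and $r\ge1/K$. In all upper bounds we may therefore assume that $\eps\le1/2$ and that $K$ exceeds a large constant.

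\begin{lemma}\label{lem:w}
If $\Delta=\Delta(\rho)\ge1/K$, there is a symmetric $w:Z^2\to[0,\infty)$ with
\[
\E_yw(x,y)\le1\ \text{ for all }x,\qquad w\le\bar w:=\min\{n,8/\Delta\},\qquad\E_{x,y}[wD]\ge\frac\Delta{32L}.
\]
\end{lemma}
\begin{proof}
Take $h=1+\lfloor\Delta n/8\rfloor$, so that $n/h\le\bar w$. Put $w(x,y)=n/(4L\max\{|x-y|,h\})$ for $x\ne y$, and $w(x,x)=0$. The first bound follows from
\[
\sum_{y\ne x}\frac1{\max\{|x-y|,h\}}\le2\big(1+\log(n/h)\big)\le4L.
\]
The second is immediate. By \eqref{eq:stab}, $\sum_{x<y}D(x,y)/\max\{y-x,h\}\ge\Delta n/16$, which gives the third.
\end{proof}

\begin{lemma}\label{lem:col}
Suppose $D(x,y)\ge\delta>0$, and let $z_1,z_2,\dots$ be independent and uniform. With probability at least $0.9$, there is a reversal $(x,y,z_j,z_{j'})$ whose squared gaps exceed $\delta^2j/4$ and $\delta^2j'/4$, respectively.
\end{lemma}
\begin{proof}
Let $g(z)=(\rho(x,z)-\rho(y,z))_+$, so that $\E g^2\ge\delta^2$. Then
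\[
\sum_{j\ge1}\Pr[g(z_j)^2>\delta^2j/4]\ge4\E g^2/\delta^2-1\ge3.
\]
No index $j$ works with probability at most $e^{-3}$. The same holds for the other gap, and $2e^{-3}<0.1$.
\end{proof}

Sections~\ref{app:fix} and~\ref{app:ad} treat $N\le K^{22}$. In that range $\Lambda\le CL$ and $K^{-1/2}\le CL^{1/2}r$. Section~\ref{app:poly} treats $N>K^{22}$ with a fixed design, which serves for both parts of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}: The Harmonic Design}\label{app:fix}
We show that a fixed design detects every $\eps\ge CL^{5/2}(K^{-1/2}+q)$.

Let $J=\lceil4\log(2/\alpha)\rceil$ and $Q=K/(JL^2)$. Each subject completes $J$ independent rounds. In a round, draw independent uniform sequences $(x_i)$ and $(z_j)$. For each $(i,j)$ with $ij\le Q$, run the cell $(x_i,z_j)$ with $\lfloor Q/(ij)\rfloor$ repetitions. A round uses at most $QL^2=K/J$ questions.

Fix a subject with $\Delta\ge\eps/2$. Take $w$ from Lemma~\ref{lem:w}, and put $\gamma=\Delta/(32L)$ and $M=Q/(128\Lambda)$. Then $M\ge cK/L^3$, and the condition on $\eps$ gives $M\gamma^2\ge16$.

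\textbf{Step 1: Choose a scale.} The function $F(\delta)=\E_{x,y}[w\one\{D\ge\delta\}]$ is at most $1$, and $\int_0^1F\ge\gamma$. Hence some $\delta\in[\gamma/2,1]$ has $F:=F(\delta)\ge\gamma^2/(4\delta^2)$. Otherwise the integral would be less than $\gamma/2+\gamma/2$. Let $m=\lfloor M\delta^2\rfloor\ge M\delta^2/2$. Then
\[
mF\ge M\gamma^2/8\ge2,\qquad m^2F\ge M^2\gamma^4/64.
\]

\textbf{Step 2: Find two crossing rows.} Let
\[
S=\sum_{i\le m<i'\le2m}w(x_i,x_{i'})\one\{D(x_i,x_{i'})\ge\delta\}.
\]
Then $\E S=m^2F$. Separating pairs of terms that share zero, one, or two indices gives $\E S^2\le m^4F^2+2m^3F+m^2F\bar w$. By the Cauchy--Schwarz inequality,
\[
\Pr[S>0]\ge\Big(1+\frac2{mF}+\frac{\bar w}{m^2F}\Big)^{-1}\ge\frac{\min\{1,t\}}3,\qquad t:=\frac{M^2\gamma^4}{64\bar w}.
\]

\textbf{Step 3: Resolve a reversal.} If $S>0$, apply Lemma~\ref{lem:col} to a crossing pair among the first $2m$ rows. A gap $g$ in column $j$ with $g^2>\delta^2j/4$ satisfies $g^2>32\Lambda mj/Q$. Thus $2mj\le Q$, and both cells have at least $Q/(4mj)>8\Lambda/g^2$ repetitions. The round therefore resolves a reversal with probability at least $0.3\min\{1,t\}$.

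\textbf{Step 4: Sum over subjects.} Under $H_1(\eps)$, the distances of the subjects with $\Delta\ge\eps/2$ add up to at least $N\eps/2$. Their values of $t$ therefore add up to at least
\[
cNK^2L^{-10}\eps^4\max\{\eps,1/n\}\ge1.
\]
The probability that no reversal is resolved is at most $e^{-0.3J}\le\alpha/2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: The Screening Design}\label{app:ad}
We show that an adaptive design detects every $\eps\ge CL^{9/2}K^{-1/2}$. The same procedure is run on each subject. Under $H_1(\eps)$ some subject has $\Delta\ge\eps$, and we fix such a subject.

Let $\gamma=\eps/(32L)$. Let $\mathcal D$ consist of those numbers $1,\frac12,\frac14,\dots$ that are at least $\gamma/64$. Write $\ell=|\mathcal D|\le CL$ and $\delta_0=\min\mathcal D<\gamma/32$. For $\delta,\eta\in\mathcal D$ and a small absolute constant $c_1$, define
\[
\kappa_\eta(x)=\E_y\min\Big\{1,\frac{\eta^2}{(s_x-s_y)^2}\Big\},\qquad f_\delta=\frac{c_1\gamma}{\delta\ell^2},
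\]
where the minimum is $1$ if $s_x=s_y$. The quantity $\kappa_\eta(x)$ will measure the cost of screening a candidate against $x$. Call $x$ \textit{$\delta$-productive} if, for some $\eta\in\mathcal D$ with $\eta\ge\delta$,
\begin{equation}\label{eq:prod}
\Pr_y\big[\,|s_y-s_x|\le\eta,\ D(x,y)\ge\delta\,\big]\ge f_\delta\kappa_\eta(x).
\end{equation}
Call $x$ \textit{$\delta$-isolated} if, for some $\eta\in\mathcal D$, its upper window $\{y:0\le s_y-s_x\le\eta/4\}$ or its lower window $\{y:0\le s_x-s_y\le\eta/4\}$ has mass at most $2f_\delta\kappa_\eta(x)$. Call $x$ \textit{$\delta$-flagged} if it is $\delta$-productive or $\delta$-isolated.

\textbf{Step 1: If neither $x$ nor $y$ is $\delta$-flagged, then $D(x,y)\le3\delta$.}
Say $s_x\le s_y$, and let $\eta$ be the smallest element of $\mathcal D$ that is at least $\max\{\delta,s_y-s_x\}$. If $s_y-s_x\ge\eta/4$, let $V$ be the set of alternatives with scores in $[s_x,s_y]$. Otherwise $\eta=\delta$, and we use the interval $[s_y-\delta/4,\,s_x+\delta/4]$.

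In both cases, all scores in $V$ are within $\eta$ of $s_x$ and of $s_y$. Also, $V$ contains the upper window of $x$ and the lower window of $y$, so its mass exceeds $f_\delta(\kappa_\eta(x)+\kappa_\eta(y))$. Since \eqref{eq:prod} fails for $x$ and for $y$, some $v\in V$ has $D(x,v)<\delta$ and $D(v,y)<\delta$. Moreover $s_x-\delta/4\le s_v\le s_y+\delta/4$. By \eqref{eq:e}, $D(x,y)\le e(x,v)+e(v,y)\le3\delta$.

\textbf{Step 2: The $\delta$-isolated alternatives have mass at most $C\ell f_\delta$.}
Fix $\eta$ and cut $[0,1]$ into intervals $I$ of length $\eta/4$. Let $\kappa_I$ be the largest value of $\kappa_\eta(x)$ with $s_x\in I$, or $0$ if there is no such $x$. For each $y$,
\[
\sum_I\sup_{s\in I}\min\{1,\eta^2/(s-s_y)^2\}\le C,
\]
so $\sum_I\kappa_I\le C$. Among the alternatives with score in $I$ whose upper window is too light, take one with the lowest score. Its upper window contains all the others, so together they have mass at most $2f_\delta\kappa_I$. Lower windows are symmetric. Now sum over $I$ and $\eta$.

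\textbf{Step 3: For some $\delta$, the $\delta$-productive alternatives have mass at least $\gamma/(24\ell\delta)$.}
Put $\varphi(x)=\delta_0+\sum_{\delta\in\mathcal D}\delta\,\one\{x\text{ is $\delta$-flagged}\}$. We claim that $D(x,y)\le6(\varphi(x)+\varphi(y))$ for all $x,y$. If neither is ever flagged, apply Step 1 at level $\delta_0$. Otherwise let $\delta$ be the largest level at which one is flagged. If $\delta=1$ the claim is trivial, and if $\delta<1$ apply Step 1 at level $2\delta$. Lemma~\ref{lem:w} and Step 2 now give
\[
\gamma\le\E[wD]\le12\,\E\varphi\le\tfrac38\gamma+Cc_1\gamma+12\sum_{\delta\in\mathcal D}\delta\,\Pr_x[x\text{ is $\delta$-productive}].
\]
Choosing $c_1$ with $Cc_1\le1/8$ completes the step.

\textbf{Step 4: A probe.} Given $x$ and $\delta\le\eta$ in $\mathcal D$, a \textit{probe} draws a uniform $y$ and proceeds as follows.
\begin{enumerate}[(a)]
\item For $u=1,\frac12,\dots,\eta$ in turn, draw $\lceil2\Lambda/u^2\rceil$ fresh uniform alternatives $z$, and ask $(x,z)$ and $(y,z)$ once for each. Estimate $s_x-s_y$ by the mean difference of the answers. End the probe if the estimate exceeds $2u$ in absolute value.
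\item If $y$ survives, draw uniform $z_j$ for $j\le4/\delta^2$. Run the cells $(x,z_j)$ and $(y,z_j)$ with $\lceil32\Lambda/(\delta^2j)\rceil$ repetitions each.
\end{enumerate}
A probe never uses more than $CL^2/\delta^2$ questions. By Hoeffding's inequality, the estimate at stage $u$ errs by more than $u$ with probability at most $2e^{-\Lambda}\le1/K$.

Put $d=|s_x-s_y|$. If $d>3\eta$, then except with probability $1/K$ the probe ends by the first stage with $3u<d$, having used at most $CL/d^2\le CL\delta^{-2}\eta^2/d^2$ questions. Also $\kappa_\eta(x)\ge\eta^2\ge\delta_0^2\ge1/K$. The expected cost of a probe is therefore at most
\[
CL^2\delta^{-2}\kappa_\eta(x).
\]
If $d\le\eta$ and $D(x,y)\ge\delta$, then $y$ survives (a) with probability at least $1-\ell/K\ge0.9$. By Lemma~\ref{lem:col}, part (b) then resolves a reversal with probability at least $0.9$. Under \eqref{eq:prod}, a probe thus resolves a reversal with probability at least $f_\delta\kappa_\eta(x)/2$.

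By Wald's identity, independent probes reach their first success after an expected $CL^2/(\delta^2f_\delta)$ questions at most, since the factor $\kappa_\eta(x)$ cancels. Let $B_\delta$ be twice this bound. Under \eqref{eq:prod}, probing with a budget of $B_\delta$ questions succeeds with probability at least $1/2$.

\textbf{Step 5: The design.} For each $\delta\in\mathcal D$, draw $\lceil48\ell\delta\gamma^{-1}\log(2/\alpha)\rceil$ uniform alternatives $x$. For each of them and each $\eta\in\mathcal D$ with $\eta\ge\delta$, run probes until the next stage would exceed the budget $B_\delta$. By Steps 3 and 4, a reversal is resolved with probability at least $1-\alpha/2$. The number of questions is at most
\[
\sum_{\delta\in\mathcal D}\frac{C\ell\delta}\gamma\cdot\ell\cdot\frac{CL^2}{\delta^2f_\delta}\le\frac{C\ell^5L^2}{\gamma^2}\le\frac{CL^9}{\eps^2}\le K.
\]
This completes the proof. \qed

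\subsection{Proof of Theorem~\ref{thm:main}: The Polynomial Design}\label{app:poly}
Let $N>K^{22}$. We show that a fixed design detects every $\eps\ge CL^2r$. Put $T=\lfloor K/4\rfloor$, $\theta=\eps/(256L)\ge1/K$, and $\tau=\theta^5/8$. For each subject, draw a uniform quadruple $(x,y,z,z')$ and let
\[
a=\rho(x,z)-\rho(y,z),\qquad b=\rho(y,z')-\rho(x,z').
\]
Ask each of the four pairs $T$ times. Differencing the answers gives $T$ variables in $[-1,1]$ with mean $a$ and $T$ with mean $b$, all independent given the quadruple.

\textbf{Step 1: Reversals are not too rare.} For a subject with $\Delta\ge\eps/2$, Lemma~\ref{lem:w} gives $\E[wD]\ge4\theta$ and $\bar w\le16/\eps$. Hence $\Pr[D\ge2\theta]\ge2\theta/\bar w\ge\theta^2$. Given $D(x,y)\ge2\theta$, the events $a\ge\theta$ and $b\ge\theta$ are independent, each with probability at least $\theta$. Under $H_1(\eps)$, a share at least $\eps\ge\theta$ of the subjects have $\Delta\ge\eps/2$. Thus $\Pr[a\ge\theta,\ b\ge\theta]\ge\theta^5$ on average over subjects. Under $H_0$, $\min\{a,b\}\le0$ always.

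\textbf{Step 2: A polynomial.} Let $\mathrm{Ch}_d$ be the Chebyshev polynomial of degree $d$, and define
\[
U(s)=\mathrm{Ch}_d\Big(1+\frac{\theta^2/4-s^2}9\Big),\qquad P(t)=\int_{-3}^{t-\theta/2}U^2\Big/\int_{-3}^3U^2.
\]
For $\theta/2\le|s|\le3$ we have $|U(s)|\le1$. For $|s|\le\theta/4$ we have $U(s)\ge\frac12(1+\theta/5)^d$, because $\mathrm{Ch}_d(1+u)\ge\frac12(1+\sqrt{2u})^d$ for $u\ge0$. So for some $d\le CL/\theta$, the interval $[-\theta/2,\theta/2]$ carries all but a fraction $\tau$ of the integral. Then
\[
0\le P\le1\text{ on }[-2,2],\qquad P\le\tau\text{ on }[-2,0],\qquad P\ge\tfrac12\text{ on }[\theta,2].
\]
The degree $k$ of $P$ is at most $CL^2/\eps$. The condition on $\eps$ ensures that $k\le T/2$ and $k^2\le\frac18T\log N$. By Step 1, the average over subjects of $\E[P(a)P(b)]$ is at most $\theta^5/8$ under $H_0$ and at least $\theta^5/4$ under $H_1(\eps)$.

\textbf{Step 3: An unbiased estimator.} Write $P(t)=\sum_jp_jt^j$. Let $\xi_1,\dots,\xi_T$ be the variables with mean $a$, and let $\sigma_j$ be the $j$th elementary symmetric polynomial. Define
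\[
\widehat P_a=\sum_{j\le k}p_j\frac{\sigma_j(\xi_1,\dots,\xi_T)}{\binom Tj}=\sum_{j\le k}\frac{P^{(j)}(a)}{j!}\,\frac{\sigma_j(\xi_1-a,\dots,\xi_T-a)}{\binom Tj}.
\]
The two expressions agree because both are symmetric, affine in each variable, and equal to $P(t)$ at $(t,\dots,t)$. The second shows that $\E\widehat P_a=P(a)$, and its terms are orthogonal.

V.~Markov's coefficient inequality (see Rivlin, 1990) implies that a polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ has $j$th derivative at most $k^j$ in absolute value at $0$. Applying it on $[a-1,a+1]$ gives
\[
\E\widehat P_a^2\le\sum_{j\le k}\frac{k^{2j}}{j!^2\binom Tj}\le\sum_j\frac{(2k^2/T)^j}{j!}=e^{2k^2/T}.
\]
Define $\widehat P_b$ in the same way. The product $\widehat P_a\widehat P_b$ has conditional mean $P(a)P(b)$ and second moment at most $e^{4k^2/T}\le\sqrt N$. Reject when its average over subjects exceeds $3\theta^5/16$. By Chebyshev's inequality, each error probability is at most $256\,\theta^{-10}N^{-1/2}\le256/K\le\alpha$. This completes the upper bounds. \qed

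\subsection{Proof of Theorem~\ref{thm:main}: The Lower Bound for All Designs}\label{app:low}
Each lower bound uses two priors on $(\rho_1,\dots,\rho_N)$. The first is supported on $H_0$, and the second gives $H_1(\eps)$ probability at least $1/2$. If the induced laws of the data are within $1/10$ in total variation, no test detects $\eps$, because $\alpha+1/10<(1-\alpha)/2$.

\begin{lemma}\label{lem:mm}
Fix $\pi^0\in[\frac14,\frac34]^t$. Consider two laws for $\pi\in[0,1]^t$ under which $\max_j|\pi_j-\pi_j^0|\le\beta$ and whose mixed moments agree up to order $k$. Given $\pi$, let $\xi_j\sim\mathrm{Bernoulli}(\pi_j)$ independently. If $t\beta^2\le k/64$, the two laws of $\xi$ are within $2^{-k}$ in total variation. If $t\le k$, they are equal.
\end{lemma}
\begin{proof}
Let $\psi_j=(\xi_j-\pi_j^0)/(\pi_j^0(1-\pi_j^0))$. Under $\pi^0$, these variables are independent and centered, with variance at most $16/3$. The likelihood ratio of $\pi$ to $\pi^0$ is $\prod_j(1+(\pi_j-\pi_j^0)\psi_j)$. In the difference of the two averaged ratios, all terms of degree at most $k$ cancel. The remaining terms are orthogonal, so the squared $L^2$ norm of the difference is at most
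\[
4\sum_{j>k}\binom tj\Big(\frac{16\beta^2}3\Big)^j\le4\sum_{j>k}\Big(\frac{16et\beta^2}{3k}\Big)^j\le\frac43\,4^{-k}.
\]
Total variation is at most half this norm.
\end{proof}

Let $k=\min\{2K,\lceil\log_2(10N)\rceil\}$, $\beta=\sqrt{k/(512K)}\le1/16$, and $\delta=\beta/(3k)$. Then $\delta\ge cr$.

\textbf{Step 1: A family of rules.} Split $Z$ into groups $X,Y,W$, each of size at least $n/5$. For $|v|\le\beta$, let $\rho_v$ equal $1/2$ within groups and, as in Example~\ref{ex},
\[
\rho_v(X,Y)=\tfrac12+v+\delta,\qquad\rho_v(Y,W)=\tfrac34,\qquad\rho_v(X,W)=\tfrac34+v-\delta.
\]
Since $|v|+\delta\le1/12$, each $\rho_v$ lies in $\RMU$, and the rows of $W$ lie below all other rows. A row of $X$ minus a row of $Y$ equals $v+\delta$ on $X\cup Y$ and $v-\delta$ on $W$. Hence $\rho_v\in\RSS$ for $v\in S:=\{v:\delta\le|v|\le\beta\}$. At $v=0$, such pairs have $D\ge\delta/5$, so \eqref{eq:match} gives $\Delta(\rho_0)\ge\delta/25$.

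\textbf{Step 2: Matching moments.} Let $P$ have degree at most $k$, and let $\|P\|$ be its maximum modulus on $[-\beta,\beta]$. Bernstein's inequality states that $|P'(v)|\le k\|P\|/\sqrt{\beta^2-v^2}$. It gives $\|P\|\le\max_S|P|+\|P\|/2$, and so $|P(0)|\le2\max_S|P|$.

By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu=\nu_+-\nu_-$ on $S$, of total variation at most $2$, with $\int P\,d\nu=P(0)$ for all such $P$. Taking $P=1$ shows that $m:=\nu_+(S)\in[1,3/2]$. The probability measures
\[
\nu_0=\nu_+/m,\qquad\nu_1=(\nu_-+\text{unit mass at }0)/m
\]
have the same moments up to order $k$. The first is supported on $S$, and the second has mass at least $2/3$ at $0$.

\textbf{Step 3: Indistinguishability.} Draw the subjects' values of $v$ independently, from $\nu_0$ under the first prior and from $\nu_1$ under the second. Under the second, Markov's inequality shows that with probability at least $1/2$, at least a third of the subjects have $v=0$. Then $H_1(\delta/75)$ holds.

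Only two choice probabilities depend on $v$. Any adaptive design can be simulated from $K$ answers for each of them per subject. By Lemma~\ref{lem:mm} with $t=2K$, the total variation is zero if $k=2K$, and at most $N2^{-k}\le1/10$ otherwise. Therefore $\eps_{\rm fix}\ge\eps_{\rm ad}\ge cr$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: The Lower Bound for Fixed Designs}
It remains to show that $\eps_{\rm fix}\ge cq/L$. If $N>K$, then $q\le N^{-1/10}K^{-1/2}\le Cr$, and Section~\ref{app:low} suffices. So let $N\le K$, and put $k=\lceil\log_2(20NK)\rceil\le CL$. If $n<80(k+2)$, then $q\le CL^{1/4}N^{-1/4}K^{-1/2}\le CLr$, and Section~\ref{app:low} suffices again. Otherwise, for a small constant $c_2$, set
\[
\delta=\frac{c_2q}L,\qquad B=\left\lfloor\frac{\min\{1/(16\delta),\,n/80\}}{k+2}\right\rfloor\ge1.
\]

\textbf{Step 1: The priors.} Use groups $X,Y,W$ as before, and draw the subjects independently as follows. Each $x\in X$ independently receives a uniform cluster $b_x\in\{0,\dots,B-1\}$ and a variable $V_x\sim\mathrm{Binomial}(k+1,\frac12)$. It also receives a sign $\sigma_x$. Under the first prior, one fair sign is drawn per cluster and shared by its members. Under the second, all signs are fair and independent. Put $u_x=(k+2)b_x+V_x$ and $\omega_x=\sigma_x(-1)^{V_x}$, and define
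\[
\rho(x,Y)=\tfrac12+\delta(2u_x+1+\omega_x),\qquad\rho(x,W)=\tfrac58+\delta(2u_x+1-\omega_x).
\]
Let $\rho=1/2$ within $X$ and within $Y\cup W$. The two displayed probabilities lie in $[\frac12,\frac58]$ and $[\frac58,\frac34]$, respectively.

Every such rule lies in $\RMU$: if $X$ is ranked first, each ordered triple has a consecutive pair with probability $1/2$. The rows of $X$ lie above those of $Y$, which lie above those of $W$. Under the first prior, $\omega_x$ is a function of $u_x$, so the rows of $X$ are ordered by $u_x$. Hence $H_0$ holds.

\textbf{Step 2: Distance under the second prior.} Now the $\omega_x$ are fair signs, independent of each other and of the $u_x$. Two alternatives with equal $u$ and opposite $\omega$ have $D\ge2\delta/5$. Match as many such pairs as possible. By the Cauchy--Schwarz inequality, the expected number left unmatched is
\[
\sum_u\E\Big|\sum_{x:u_x=u}\omega_x\Big|\le\sqrt{B(k+2)|X|}\le|X|/4.
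\]
So with probability at least $1/2$, at most half are unmatched on average over subjects. By \eqref{eq:match}, $H_1(\delta/50)$ then holds.

\textbf{Step 3: Rarely asked alternatives hide their signs.} Fix $b_x$. A polynomial of degree at most $k$ in $(\rho(x,Y),\rho(x,W))$ can be written as $G_0(V_x)+\omega_xG_1(V_x)$ with $\deg G_1\le k$. The expectation of $(-1)^{V_x}G_1(V_x)$ is a multiple of a finite difference of order $k+1$, so it vanishes. Thus the moments up to order $k$ do not depend on $\sigma_x$.

Given $b_x$, each probability stays within $\beta=(k+2)\delta$ of a fixed center. Let $T_0=k/(64\beta^2)\ge c/(L\delta^2)$. If $x$ is compared with members of $Y\cup W$ at most $T_0$ times, Lemma~\ref{lem:mm} shows that changing $\sigma_x$ changes the law of these answers by at most $2^{-k}$ in total variation.

\textbf{Step 4: Frequently asked alternatives rarely share a cluster.} Condition on the design, which is independent of the rules because it is fixed. For one subject, call $x\in X$ heavy if it is compared with members of $Y\cup W$ more than $T_0$ times. There are at most $K/T_0$ heavy alternatives, so two share a cluster with probability at most $(K/T_0)^2/B$.

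Use the same clusters under both priors. If the heavy alternatives are in distinct clusters, their signs have the same law under both priors and can be coupled to agree. Given all clusters and signs, the answers for different $x$ are independent, and at most $K$ alternatives of $X$ are compared with $Y\cup W$. All other answers are fair coins. Summing over subjects, the total variation is at most
\[
N\Big(\frac{(K/T_0)^2}B+K2^{-k}\Big)\le CNK^2L^3\delta^4\max\{\delta,1/n\}+\frac1{20}.
\]
Since $NK^2q^4\max\{q,1/n\}\le1$, this is at most $1/10$ when $c_2$ is small. Hence $\eps_{\rm fix}\ge\delta/50$, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor}}
Suppose $\E\Delta=\eps\ge CL^2/K$. The polynomial of Section~\ref{app:poly} then has degree at most $T/2$, so $\widehat P_a\widehat P_b$ is a statistic of at most $K$ answers. By Steps 1 and 2 there, with population shares in place of sample shares, its mean is at least $\theta^5/4$. Under any distribution on $\RSS$ its mean is at most $\theta^5/8$. So the two distributions are not $K$-equivalent.

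For the second claim, use the construction of Section~\ref{app:low} with $k=2K$. The two distributions are $K$-equivalent, and the second has $\E\Delta\ge\frac23\cdot\delta/25\ge c/K$. \qed

\subsection{Proof of Theorem~\ref{thm:other}}
\textbf{Part (i).} Use the intervals of Section~\ref{sec:cells}. Reject if some subject has a directed cycle of cells whose intervals all lie strictly above $1/2$. The size is at most $\alpha/2$. Let $\lambda=C_1L$ for a large constant $C_1$, and put $m=\lceil\lambda/\eps\rceil$ and $b=\eps^2/(4\lambda)$. For each subject, draw uniform $x_1,\dots,x_m$. For $i\ne j$, run the cell $(x_i,x_j)$ with $\lceil8\Lambda/(bj)\rceil$ repetitions. This uses at most $C\Lambda L^3/\eps^3\le K$ questions.

Fix a subject at distance at least $\eps$ from $\RWU$. There is a nonempty $S\subset Z$ such that
\[
g_x(y):=\big(\rho(x,y)-\tfrac12\big)_+\one\{y\in S\}\quad\text{satisfies}\quad\E_yg_x(y)\ge\eps/2\quad\text{for all }x\in S.
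\]
If there were none, we could start from $S=Z$ and repeatedly remove an $x$ that fails the inequality, ranking it below all that remain. Resetting to $1/2$ every probability that disagrees with this ranking would reach $\RWU$ at a cost below $\eps$.

The set $S$ has mass at least $\eps$, so the sample meets it except with probability $e^{-\lambda}$. For $g\in[\eps/4,1]$ we have $\min\{m,g^2/b\}\ge g\lambda/\eps$. Given $x_i\in S$, it follows that
\[
\sum_{j\le m,\ j\ne i}\Pr[g_{x_i}(x_j)^2>bj]\ge\E_y\min\{m,g_{x_i}(y)^2/b\}-2\ge\lambda/4-2.
\]
Thus, except with probability $e^{-\lambda}+me^{2-\lambda/4}\le\alpha/2$, the sample meets $S$ and every sampled $x_i\in S$ has some $j\ne i$ with $g_{x_i}(x_j)^2>bj$. Such an $x_j$ lies in $S$, and the interval for $(x_i,x_j)$ lies above $1/2$ whenever it covers. Following these cells produces a cycle.

\textbf{Part (ii).} By Behrend (1946), for every $m$ there is a set $A\subset\{1,\dots,m\}$ with $|A|\ge me^{-C\sqrt{\log m}}$ in which $a+a'=2a''$ forces $a=a'=a''$. Let $p=2m+1$, and let $V_1,V_2,V_3$ be copies of $\mathbb Z/p\mathbb Z$. Form a graph from the $p|A|$ triangles
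\[
(t,\ t+a,\ t+2a)\in V_1\times V_2\times V_3,\qquad t\in\mathbb Z/p\mathbb Z,\ a\in A.
\]
These triangles are edge-disjoint, and by the property of $A$ the graph has no others. Independently in each triangle, select a uniformly random subset of its edges. The subset has even size under the first prior and odd size under the second.

Give each alternative an independent uniform label in $V_1\cup V_2\cup V_3$. All subjects share the following rule. Within each part, $\rho=1/2$. From $V_1$ to $V_2$ and from $V_2$ to $V_3$, $\rho=1$ if the labels form a selected edge, and $\rho=1/2$ otherwise. From $V_1$ to $V_3$, $\rho=1/2$ if the labels form a selected edge, and $\rho=1$ otherwise. Ranking the parts in order shows that $\rho\in\RWU$. For this ranking, the inequality defining $\RMU$ fails only on a fully selected triangle. The first prior is therefore supported on $\RMU$.

Under the second prior, each triangle is fully selected with probability $1/4$. Take $m$ large, and then $n$ large. With probability at least $1/2$, at least $p|A|/8$ triangles are fully selected and every label is carried by at least $g=\lceil n/(6p)\rceil$ alternatives.

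A triple labeled by a fully selected triangle has probabilities $(1,1,\frac12)$. Any rule in $\RMU$ differs from these by at least $1/2$ in total. Averaging over $g^3$ such triples, each fully selected triangle forces a total change of at least $g^2/2$ on the unordered pairs labeled by its edges. By edge-disjointness, the distance to $\RMU$ is at least
\[
\frac{p|A|}8\cdot\frac{g^2}{n^2}\ge\frac{|A|}{288p}.
\]
This is at least $\eps$ for $m=\lfloor\exp(c\log^2(1/\eps))\rfloor$.

Finally, a design involves at most $2NK$ alternatives. We may assign their labels from an independent uniform sequence, in order of first appearance. The first $2NK$ labels contain a triangle with probability at most $(2NK)^3p|A|/(3p)^3\le(NK)^3/p$. If they contain none, the edges among them are selected independently with probability $1/2$ under both priors, and the data have the same law. Detection therefore requires $(NK)^3>p/10$, which is the claim. \qed

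\end{document}
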